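\documentclass[11pt]{amsart}

\usepackage[colorlinks=true]{hyperref}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dif}{diff}
\DeclareMathOperator{\Fill}{Fill}
\newcommand{\ph}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{A short proof of the characterization of scalable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Berdnikov and Manin proved that, for a formal simply connected finite complex, it is equivalent to have multiplicative representatives of cohomology by flat forms, to have self-maps of optimal Lipschitz constant, and to have linear Lipschitz nullhomotopies.  We give a shorter proof.  Its main step is a recursion: a sphere can be filled except for a few holes, and the holes can then be enlarged by more than enough to pay for filling them.  The shadowing principle is replaced by a direct rounding argument for constant forms on $\RR^n$.
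\end{abstract}
\maketitle

\section{Introduction}

Gromov \cite{GrHED,GrQHT} asked how far the homotopy theory of a simply connected space determines the Lipschitz constants of maps into it, and of homotopies between them.  Berdnikov and Manin \cite{BM} identified a class of targets, the \emph{scalable} spaces, for which the answers are the best possible.  Their main theorem describes this class in four ways.  In this paper we prove that theorem by a more elementary method.

\subsection{Self-maps and Lipschitz homotopies}
An $L$-Lipschitz map stretches $n$-dimensional volume by at most $L^n$.  So a self-map of $Y$ which acts as $p^n$ on each $H^n(Y;\RR)$ has Lipschitz constant $\Omega(p)$, unless $Y$ is rationally trivial.  Such self-maps exist when $Y$ is \emph{formal}, that is, when its minimal model has a quasi-isomorphism to its cohomology ring \cite{Sul,PWSM}.  One may ask whether they can be made $O(p)$-Lipschitz.

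One may also ask whether nullhomotopic $L$-Lipschitz maps to $Y$ have $O(L)$-Lipschitz nullhomotopies.  This was shown for targets with finite homotopy groups in \cite{FW}, for rational products of Eilenberg--MacLane spaces in \cite{CDMW}, and for maps $S^3 \to S^2$ in \cite{Berd}.  It turns out that for formal spaces the two questions have the same answer.

\subsection{Main results}
We write $\Omega^*_\flat Y$ for the differential graded algebra (DGA) of Whitney's flat forms.  A homomorphism of graded algebras $\ph:H^*(Y;\RR) \to \Lambda^*\RR^n$ restricts to a functional $H^n(Y;\RR) \to \Lambda^n\RR^n=\RR$, which we regard as a class $[\ph] \in H_n(Y;\RR)$.

\begin{thmA} \label{tfae}
  Let $Y$ be a formal simply connected finite complex.  Then each of these conditions implies the others.
  \begin{enumerate}[(i)]
  \item Some DGA homomorphism $H^*(Y;\RR) \to \Omega^*_\flat Y$ induces the identity on cohomology.
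  \item For some $C$ and infinitely many $p \in \mathbb N$, some $C(p+1)$-Lipschitz map $Y \to Y$ acts as $p^n$ on every $H^n(Y;\RR)$.
  \item For each finite complex $X$ there is a $C$ such that every nullhomotopic $L$-Lipschitz map $X \to Y$ has a $C(L+1)$-Lipschitz nullhomotopy.
  \item There is a $C$ such that any two homotopic $L$-Lipschitz maps $S^n \to Y$, $n<\dim Y$, are joined by a $C(L+1)$-Lipschitz homotopy.
  \item For every $n$, the classes $[\ph]$ of homomorphisms $\ph:H^*(Y;\RR) \to \Lambda^*\RR^n$ span $H_n(Y;\RR)$.
  \end{enumerate}
  If they hold, then the set of $p$ in (ii) can be taken to be the powers of a single integer, so it is logarithmically dense.  Moreover, it suffices to assume (iv) when one of the two maps is constant.
\end{thmA}

The equivalence of (i)--(iv) is \cite[Theorem A]{BM}.  Condition (v) is a form of the criterion later found by Berdnikov, Guth and Manin \cite[Theorem C]{BGM}; it is a step in our proof, so we recover their theorem too.

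The proof is organized around the iterates of one self-map.

\begin{defn}
  A \emph{grading map} of $Y$, with \emph{factor} an integer $p \geq 2$, is a map $r:Y \to Y$ which acts as $p^n$ on every $H^n(Y;\RR)$.  It is \emph{efficient} if its iterates $r^k$, $k \geq 0$, are homotopic to $O(p^k)$-Lipschitz maps $g_k$.
\end{defn}

\begin{thmA} \label{homotopies}
  Let $r$ be an efficient grading map of a simply connected finite complex $Y$, with $g_k$ as above.  Fix a finite complex $X$, a Lipschitz map $v:X \to Y$, and $A \geq 1$.  Then there is a $C$ such that, for all $k$, every $Ap^k$-Lipschitz map homotopic to $r^kv$ is joined to $g_kv$ by a $Cp^k$-Lipschitz homotopy.
\end{thmA}

Taking $v$ constant gives (iii).  Other choices of $v$ let us build efficient grading maps one skeleton at a time.

The proof in \cite{BM} relies on Manin's shadowing principle \cite{PCDF}, in absolute and relative form, and on a second shadowing theorem adapted to the depth filtration of the minimal model.  The later papers \cite{BGM,BMW} also rely on the shadowing principle.  We use none of these results.  Apart from simplicial approximation, no theorem that we quote produces a map or homotopy with a bound on its Lipschitz constant.  Minimal models appear in only one lemma.

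\subsection{Spreading out holes}
Suppose we want to fill an $L$-Lipschitz map $f:S^n \to Y$.  Following \cite{Berd,BM}, we try to deform $f$ to $g_ku$, where $u$ has bounded Lipschitz constant; then $g_ku$ is easy to fill.  In those papers the deformation passes through about $\log L$ intermediate maps, and in \cite{BM} it needs controlled homotopies between $g_{k+1}$ and $g_kg_1$ as an input.

We take a single step instead.  Cut $S^n$ into about $N^n$ cubes, where $N$ is a large constant.  By induction on $n$ we can control the deformation over the boundaries of these cubes.  This leaves about $N^n$ holes, each bounded by an $O(L/N)$-Lipschitz sphere.  In an $(n+1)$-dimensional ball there is room to give every hole diameter about $N^{-n/(n+1)}$, which is much larger than $1/N$.  The filling function therefore satisfies a recursion with a small coefficient, and so it is linear.

Filling by repeatedly passing to smaller holes is a familiar device in the study of isoperimetric functions; see \cite{GrAI,Pap,LWY}.  Enlarging the part of the domain on which a map is worst is also the idea behind the self-maps of \cite{BGM}.  What is new here is the use of the spare dimension to close an induction on $n$ and $L$.

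\subsection{Constant forms to genuine maps}
To pass from forms to maps, we need only approximate \emph{constant} forms on $\RR^n$ by the pullbacks along a Lipschitz map.  The idea of modeling a map on constant forms in each cell comes from \cite{BGM}.  The approximation is a very special case of the shadowing principle, and we prove it with the rounding trick of \cite{CDMW,Guth,PCDF}.  Because the domain is contractible and the forms are polynomial, there are no homotopy classes to keep track of, and all the estimates are finite-dimensional.

\subsection{How to read this paper}
Section \ref{S:pi} collects the estimates we need on homotopy groups.  Section \ref{S:fill} proves Theorem \ref{homotopies} and contains the main idea.  Section \ref{S:maps} extends efficient maps over cells, and Section \ref{S:proof} deduces Theorem \ref{tfae}.  The rounding lemma is proved in Section \ref{S:round}, which does not depend on the earlier estimates.

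\section{Lipschitz bounds in homotopy groups} \label{S:pi}

Unless it is called a CW complex, a finite complex is simplicial and has a simplexwise linear path metric.  Any map between such complexes is homotopic to a Lipschitz map, relative to a subcomplex on which it is already Lipschitz.  In particular, efficiency of a grading map is preserved by homotopy equivalences.  Targets are simply connected, so we ignore basepoints.  We write $I=[0,1]$ and identify cubes, simplices and prisms with discs by fixed bilipschitz maps.  The constant $C$ may change from line to line, but never depends on $k$ or $L$.

\subsection{Elementary operations}
For $L \geq 1$, let $B(L) \subseteq \pi_m(Y)$ be the set of classes with an $L$-Lipschitz representative.  If $f,f':D^m \to Y$ agree on the boundary, let $\dif(f,f') \in \pi_m(Y)$ be the class of the sphere they form.  It vanishes if and only if they are homotopic rel boundary.

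\begin{lem} \label{basic}
  Let $Y$ be a simply connected finite complex.
  \begin{enumerate}[(a)]
  \item For each finite pair $(X,X')$ and each $L$ there is an $L'$ such that every $L$-Lipschitz map $X' \to Y$ which extends to $X$ has an $L'$-Lipschitz extension.
  \item We have $B(L_1)+\dots+B(L_j) \subseteq B(C\sum L_i)$, with $C$ independent of $j$.  For $\alpha \in \pi_m(Y)$ and $|t| \leq L^m$, we have $t\alpha \in B(C_\alpha L)$.
  \item If $f'$ is $L$-Lipschitz and $\dif(f,f') \in B(L)$, then $f$ is homotopic rel boundary to a $CL$-Lipschitz map.
  \end{enumerate}
\end{lem}
\begin{proof}
  Embed $Y$ in a Euclidean space as a Lipschitz retract of a neighborhood.  By the Arzel\`a--Ascoli theorem, each map $f$ in (a) is close to one of finitely many such maps $f_i$, for which we fix Lipschitz extensions.  Extend $f-f_i$ to a small function on $X$ with bounded Lipschitz constant, add it to the extension of $f_i$, and retract to $Y$.

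  Using a path of bounded length, an $L$-Lipschitz sphere can be turned into a $CL$-Lipschitz map $(I^m,\partial I^m) \to (Y,y)$, for any $y \in Y$.  For (b), place such maps in a row of cubes of sides $L_i/\sum L_i$, or in a grid of cubes of side $1/\lceil L \rceil$.  For (c), make $f'$ constant on a subcube by precomposing with a fixed map, and insert such a map there.
\end{proof}

\subsection{Weights}
The upper bound in the next lemma goes back to Gromov \cite{GrHED}.  Its proof by iterated integrals is due to Elliott \cite{Ell}.

\begin{lem} \label{weights}
  Let $r$ be a grading map of $Y$ with factor $p$.  Then $\Hom(\pi_m(Y),\RR)$ has a basis whose elements $\theta$ have integer \emph{weights} $w(\theta) \geq m$ such that
  \[\theta \circ r_*=p^{w(\theta)}\theta \qquad\text{and}\qquad |\theta(\alpha)| \leq CL^{w(\theta)} \quad\text{for all }\alpha \in B(L).\]
  The elements of weight $m$ factor through the Hurewicz homomorphism.
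\end{lem}
\begin{proof}
  Replace $Y$ by an open regular neighborhood in Euclidean space, and take $r$ to be smooth and based.  By mollification, each class in $B(L)$ is represented by a smooth $CL$-Lipschitz map $f:(I^m,\partial I^m) \to (Y,*)$ with image in a fixed compact set.

  We use two classical theorems.  First, iterated integration identifies the cohomology of the bar construction on the de Rham algebra of $Y$ with $H^*(\Omega Y;\RR)$, where $\Omega Y$ is the loop space \cite{Chen}.  Second, the rational Hurewicz map of $\Omega Y$ is injective \cite[Appendix]{MM}, so that $H^{m-1}(\Omega Y;\RR)$ surjects onto $\Hom(\pi_m(Y),\RR)$.

  Let $F_j \subseteq \Hom(\pi_m(Y),\RR)$ be the image of the cocycles of bar length at most $j$.  Then $F_0=0$, and $F_1$ is the image of $H^m(Y;\RR)$.  In general, $F_j/F_{j-1}$ is naturally a subquotient of the degree $m-1+j$ part of $\tilde H^*(Y;\RR)^{\otimes j}$, so $r$ acts on it by the scalar $p^{m-1+j}$.  Since these scalars are distinct, $r$ acts diagonalizably, and its $p^{m-1+j}$-eigenspace lies in $F_j$.  Choose a basis of eigenvectors.

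  An element of $F_j$ is evaluated on $f$ by a fixed finite sum of integrals
  \[\int_{\Delta^i \times I^{m-1}} \hat f^*(\omega_1 \times \dots \times \omega_i), \qquad \hat f(t_1,\dots,t_i,x)=(f(t_1,x),\dots,f(t_i,x)), \qquad i \leq j.\]
  Here $\hat f$ is $CL$-Lipschitz and the domain has dimension at most $m-1+j$.  So each integral is $O(L^{m-1+j})$.
\end{proof}

For $\alpha \in \pi_m(Y)$, set $\|\alpha\|_k=\max_\theta p^{-kw(\theta)}|\theta(\alpha)|$.  Then
\begin{equation} \label{upper}
  \|r_*^k\alpha\|_k=\|\alpha\|_0, \qquad\text{and}\qquad \alpha \in B(Ap^k) \implies \|\alpha\|_k \leq C(A).
\end{equation}
Since $\pi_m(Y)$ is finitely generated, $\|\cdot\|_0$ is bounded only on finite sets.  To go in the other direction, we expand a class in ``base $r_*$''.

\begin{lem} \label{digits}
  Let $\Pi \subseteq \pi_m(Y)$ be an $r_*$-invariant subgroup.  Suppose that for each $b \in \Pi$ there is a $C_b$ such that $r_*^jb \in B(C_bp^j)$ for all $j \geq 0$.  Then for $\alpha \in \Pi$ and $k \geq 0$:
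  \begin{enumerate}[(a)]
  \item we can write $\alpha=\beta+r_*^k\gamma$ with $\beta \in B(Cp^k)$ and $\gamma \in \Pi$;
  \item if $\|\alpha\|_k \leq A$, then $\alpha \in B(C(A)p^k)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Since $r_*$ is rationally injective, $r_*\Pi$ has finite index in $\Pi$.  Fix coset representatives.  Dividing with remainder $k$ times gives $\alpha=\sum_{j<k} r_*^jb_j+r_*^k\gamma$, where the $b_j$ are among these representatives.  By Lemma \ref{basic}(b), the sum $\beta=\sum_{j<k} r_*^jb_j$ lies in $B(Cp^k)$.  In case (b), \eqref{upper} gives $\|\gamma\|_0=\|\alpha-\beta\|_k \leq A+C$.  So $\gamma$ lies in a finite set independent of $k$, and $r_*^k\gamma \in B(C(A)p^k)$.
\end{proof}

\section{From self-maps to homotopies} \label{S:fill}

In this section $r$ is an efficient grading map of $Y$.  Since $r_*^jb=g_{j*}b$, Lemma \ref{digits} applies to the whole of each group $\pi_m(Y)$.  Consider the statement
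\begin{itemize}
\item[$(F_n)$] For $L \geq 1$, every nullhomotopic $L$-Lipschitz map $S^n \to Y$ has a $CL$-Lipschitz extension to $D^{n+1}$.
\end{itemize}
The case $n=0$ holds because $Y$ has finite diameter.

\subsection{Lifting through the self-maps}
The first lemma corrects a map one cell at a time, in the manner of \cite{FW,Guth,PCDF}.  It is important that its constant does not depend on the domain.

\begin{lem} \label{lift}
  Suppose that $(F_j)$ holds for all $j<n$, and let $A \geq 1$.  Then there is a $C$ with the following property.  Let $K$ be a finite complex of unit simplices or unit cubes, of dimension at most $n$.  Let $f:K \to Y$ be $Ap^k$-Lipschitz on each cell, and suppose that $f \simeq g_kv$ for some $v:K \to Y$.  Then there are
  \begin{itemize}
  \item a map $u \simeq v$ which is $C$-Lipschitz on each cell, and
  \item a homotopy $h$ from $f$ to $g_ku$ which is $Cp^k$-Lipschitz on $\sigma \times I$ for each cell $\sigma$ of dimension less than $n$.
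  \end{itemize}
\end{lem}
\begin{proof}
  A \emph{lift} is a pair $(u,h)$, where $u:K \to Y$ and $h$ is a homotopy from $f$ to $g_ku$.  By hypothesis there is a lift with $u=v$.  Lifts are the sections of a fibration over $K$, the pullback along $f$ of the mapping path fibration of $g_k$.  Hence a deformation of a lift over a subcomplex extends to all of $K$.  By induction on skeleta, it is enough to consider a $j$-cell $\sigma$ such that the bounds hold over $\partial\sigma$, and to deform the lift rel $\partial\sigma$ until they hold over $\sigma$, with a larger constant.

  We first improve $u$; for $j=0$ there is nothing to do.  By Lemma \ref{basic}(a), $u|_{\partial\sigma}$ has a $C$-Lipschitz extension $u'$ to $\sigma$.  Let $\alpha=\dif(u|_\sigma,u')$.  The restriction of $h$ to $\partial(\sigma \times I)$ is nullhomotopic.  Replacing $g_ku$ by $g_ku'$ on the top face therefore gives a sphere in the class $\pm r_*^k\alpha$, and this sphere is $Cp^k$-Lipschitz.  By \eqref{upper}, $\|\alpha\|_0 \leq C$, so $\alpha$ lies in a finite set independent of $k$, $K$ and $f$.  By Lemma \ref{basic}(c), $u|_\sigma$ is homotopic rel boundary to a $C$-Lipschitz map.  We deform the lift along this homotopy.

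  Now suppose that $j<n$.  The map $h$ is $Cp^k$-Lipschitz on all of $\partial(\sigma \times I)$, so $(F_j)$ gives a $Cp^k$-Lipschitz map $h':\sigma \times I \to Y$ with the same boundary values.  By Lemma \ref{digits}(a),
  \[\dif(h|_{\sigma \times I},h')=\beta+r_*^k\gamma, \qquad \beta \in B(Cp^k), \quad \gamma \in \pi_{j+1}(Y).\]
  Choose a homotopy from $u|_\sigma$ to itself, rel $\partial\sigma$, which differs from the constant homotopy by $-\gamma$.  Deforming the lift along it returns $u$ to where it was, and appends the image of this homotopy under $g_k$ to $h$.  The difference class becomes $\beta$.  By Lemma \ref{basic}(c), $h|_{\sigma \times I}$ is then homotopic rel boundary to a $Cp^k$-Lipschitz map.
\end{proof}

\subsection{Filling spheres}

\begin{prop} \label{spheres}
  The statement $(F_n)$ holds for all $n$.
\end{prop}
\begin{proof}
  Let $n \geq 1$, and assume $(F_j)$ for $j<n$.  Let $\Fill(L)$ be the least number such that every nullhomotopic $L$-Lipschitz map $\partial I^{n+1} \to Y$ has a $\Fill(L)$-Lipschitz extension to $I^{n+1}$.  It is finite by Lemma \ref{basic}(a), and nondecreasing in $L$.  We claim that there are constants $C_1,C_2 \geq 1$, and for each positive integer $N$ a constant $C(N)$, such that
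  \begin{equation} \label{recursion}
    \Fill(L) \leq \max\bigl\{C(N)L,\ C_2N^{n/(n+1)}\Fill(C_1L/N)\bigr\} \qquad\text{for }L \geq N.
  \end{equation}
  This suffices.  Indeed, fix $N \geq \max\{2C_1,(C_1C_2)^{n+1}\}$ and put $L'=C_1L/N$.  For $L \geq N$ we have $1 \leq L' \leq L/2$ and
  \[\Fill(L)/L \leq \max\{C(N),\ \Fill(L')/L'\}.\]
  Iterating, $\Fill(L)/L \leq \max\{C(N),\Fill(N)\}$ for all $L \geq 1$.

  To prove \eqref{recursion}, let $f:\partial I^{n+1} \to Y$ be nullhomotopic and $L$-Lipschitz, and choose $k$ with $p^k \leq L/N<p^{k+1}$.  Divide $\partial I^{n+1}$ into $M=2(n+1)N^n$ cubes of side $1/N$, and rescale these to unit size.  Lemma \ref{lift}, with $A=p$ and $v$ constant, gives a nullhomotopic map $u$ and a homotopy $h$ from $f$ to $g_ku$.  By Lemma \ref{basic}(a), $u$ has a $C(N)$-Lipschitz extension $U$ to $I^{n+1}$.  The maps $h$ and $g_kU$ together extend $f$ over the PL ball
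  \[P=(\partial I^{n+1} \times I) \cup_{\partial I^{n+1} \times \{1\}} I^{n+1}.\]
  This extension is $C(N)L$-Lipschitz except inside the $M$ prisms $\sigma \times I$ with $\dim\sigma=n$.  When such a prism is parametrized by the unit cube, the map on its boundary is nullhomotopic and $(C_1L/N)$-Lipschitz.  Here $C_1$ is independent of $N$, because the constant in Lemma \ref{lift} is independent of $K$.

  Inside each prism, let $Q_\sigma$ be the concentric cube of half the size, with its affine parametrization $e_\sigma:I^{n+1} \to Q_\sigma$.  Redefine the map on the prism by extending its boundary values radially up to $\partial Q_\sigma$ and using an optimal filling on $Q_\sigma$.  We obtain an extension $G:P \to Y$ of $f$ such that
  \begin{itemize}
  \item $G$ is locally $C(N)L$-Lipschitz outside the disjoint cubes $Q_\sigma$;
  \item each $G \circ e_\sigma$ is $\Fill(C_1L/N)$-Lipschitz.
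  \end{itemize}

  Now we spread out the holes.  The interior of $I^{n+1}$ contains $M$ disjoint cubes $Q'_\sigma$ of side
  \[\delta=\frac{1}{2\lceil M^{1/(n+1)} \rceil} \geq \frac{1}{C_2N^{n/(n+1)}}.\]
  By the disc theorem \cite[Theorem 3.34]{RS}, two equally oriented PL embeddings of a top-dimensional cube in the interior of a connected oriented PL manifold differ by a PL homeomorphism which fixes the boundary.  Apply this to one cube at a time; the complement of the cubes already placed is connected, since $n+1 \geq 2$.  We get a PL homeomorphism $\Psi:I^{n+1} \to P$ which is the identity on the boundary and carries each $Q'_\sigma$ to $Q_\sigma$, so that $e_\sigma^{-1}\Psi|_{Q'_\sigma}$ is a similarity.  The map $\Psi$ depends only on $N$ and $n$.  Thus $G\Psi$ extends $f$, is locally $C(N)L$-Lipschitz outside the $Q'_\sigma$, and is $\delta^{-1}\Fill(C_1L/N)$-Lipschitz on each of them.  This proves \eqref{recursion}.
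\end{proof}

\begin{proof}[Proof of Theorem \ref{homotopies}]
  By Proposition \ref{spheres}, we can apply Lemma \ref{lift} with $K=X$ and $n=\dim X+1$.  It joins the given map to $g_ku$ by a $Cp^k$-Lipschitz homotopy, where $u$ is $C$-Lipschitz and homotopic to $v$.  By Lemma \ref{basic}(a), there is a $C$-Lipschitz homotopy from $u$ to $v$.  Its composition with $g_k$ completes the path to $g_kv$.
\end{proof}

\section{From homotopies to self-maps} \label{S:maps}

From now on $Y$ is a formal simply connected finite complex.  We need two qualitative facts about it.
\begin{itemize}
\item There is a CW complex $E$, rationally equivalent to $Y$, whose cellular differential is zero \cite[Theorem 9.11]{FHT}.  It is finite, with one $0$-cell and no $1$-cells.
\item There are maps $q:E \to Y$ and $s:Y \to E$ such that $sq$ and $qs$ are grading maps with the same factor $p$.  This holds for any two rationally equivalent formal simply connected finite complexes, by \cite[Theorem B and Corollary 1.1]{PWSM}.
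\end{itemize}
Take $q$ and $s$ to be cellular.  Then $sq$ multiplies cellular $n$-chains by $p^n$, so it restricts to a grading map of each skeleton of $E$.

Fix $n \geq 2$.  By making the attaching maps simplicial and inserting their mapping cylinders, we replace $(E^{(n)},E^{(n-1)})$ with a homotopy equivalent pair of finite complexes $(W,Z)$.  Here $W$ is obtained from $Z$ by attaching PL $n$-discs $e$ along embedded spheres.  The maps $q$ and $s$ induce Lipschitz maps of pairs
\[(W,Z) \xrightarrow{q} (Y^{(n)},Y^{(n-1)}) \xrightarrow{s} (W,Z),\]
and we write $r$ for their composition.  We have $H_n(Z)=0$.  By the relative Hurewicz theorem,
\[\pi_n(W,Z) \cong H_n(W,Z) \cong H_n(E)\]
is free abelian on the discs $e$, and $r$ acts on it by $p^n$.

\begin{prop} \label{step}
  Suppose that $r|_Z$ is efficient, and that
  \begin{itemize}
  \item[$(*)$] for each disc $e$ and each $k \geq 0$, there is an $O(p^k)$-Lipschitz map $(e,\partial e) \to (W,Z)$ whose restriction to $\partial e$ is homotopic in $Z$ to $r^k|_{\partial e}$.
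  \end{itemize}
  Then $r$ is efficient on $W$.
\end{prop}
\begin{proof}
  Let $g_k:Z \to Z$ be $O(p^k)$-Lipschitz maps homotopic to $r^k|_Z$, with $g_0=\id$.  We extend $g_k$ to $W$ in two ways.  One extension has the right Lipschitz constant, and the other has the right homotopy class.

  First, Theorem \ref{homotopies} for $Z$, with $v$ the inclusion of $\partial e$, joins the boundary map in $(*)$ to $g_k|_{\partial e}$ by an $O(p^k)$-Lipschitz homotopy.  So $g_k$ has an $O(p^k)$-Lipschitz extension $f_k:W \to W$.

  Second, Theorem \ref{homotopies} for $Z$, with $v=r|_Z$, gives $O(p^k)$-Lipschitz homotopies $G_k:Z \times I \to Z$ from $g_kr$ to $g_{k+1}$.  Put $\tilde g_0=\id_W$.  Given $\tilde g_k$, extend $G_k$ to a homotopy $W \times I \to W$ starting at $\tilde g_kr$, and let $\tilde g_{k+1}$ be its endpoint.  Then $\tilde g_k$ extends $g_k$ and is homotopic to $r^k$ as a map of pairs.

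  The two extensions differ by the cochain
  \[a_k:H_n(W,Z) \to \pi_n(W), \qquad a_k(e)=\dif(\tilde g_k|_e,f_k|_e).\]
  By Lemma \ref{basic}(c), it is enough to show that $a_k(e) \in B(Cp^k)$.

  The image of $a_k(e)$ in $H_n(W,Z)$ is $p^{kn}e-f_{k*}e$.  This has size $O(p^{kn})$, since $f_k|_e$ has volume $O(p^{kn})$.  Fix elements $b_i \in \pi_n(W)$ which map to a basis for the image of $\pi_n(W)$ in $H_n(W,Z)$.  Then $a_k(e)$ has the same image as some $\sum t_ib_i$ with $t_i=O(p^{kn})$.  By Lemma \ref{basic}(b,c), we can modify $f_k|_e$ by this class and keep it $O(p^k)$-Lipschitz.  So we may assume that $a_k$ takes values in
  \[\Pi=\ker\bigl(\pi_n(W) \to \pi_n(W,Z)\bigr)=\operatorname{im}\bigl(\pi_n(Z) \to \pi_n(W)\bigr).\]
  The maps $g_j$ show that $\Pi$ satisfies the hypothesis of Lemma \ref{digits}.  It remains to prove that $\|a_k(e)\|_k$ is bounded.

  By naturality of difference cochains, $\tilde g_kr$ and $f_kr$ differ by $a_k \circ r_*=p^na_k$.  Consider the map on $\partial(e \times I)$ given by $\tilde g_kr$ on the bottom, $G_k$ on the side, and $\tilde g_{k+1}$ on the top.  It is nullhomotopic by construction.  Replacing the bottom by $f_kr$ and the top by $f_{k+1}$ makes it $O(p^k)$-Lipschitz.  Hence
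  \[a_{k+1}(e)-p^na_k(e) \in B(Cp^k).\]
  Let $\theta$ be one of the functionals of Lemma \ref{weights} for $\pi_n(W)$, and let $w$ be its weight.  If $w=n$, then $\theta$ vanishes on $\Pi$, since $H_n(Z)=0$.  If $w>n$, then $x_k=p^{-kw}|\theta(a_k(e))|$ satisfies
  \[x_{k+1} \leq p^{n-w}x_k+C \leq \tfrac12 x_k+C.\]
  In both cases $p^{-kw}|\theta(a_k(e))|$ is bounded.
\end{proof}

\begin{rmk} \label{induct}
  Suppose that, for every $n \geq 2$, efficiency of $r|_Z$ implies $(*)$.  Since $E^{(1)}$ is a point, induction shows that $sq$ is efficient on a simplicial model of $E$.  Then $qs$ is an efficient grading map of $Y$, because $(qs)^{k+1}=q(sq)^ks$.
\end{rmk}

\section{Proof of Theorem \ref{tfae}} \label{S:proof}

We add two conditions to the list:
\begin{itemize}
\item[(ii$'$)] $Y$ has an efficient grading map.
\item[(iv$'$)] $Y$ satisfies $(F_n)$ for all $n<\dim Y$.
\end{itemize}
Condition (ii$'$) gives (ii) for all powers of the factor $p$, and (iv$'$) is equivalent to the case of (iv) in which one map is constant.  Each of (iii) and (iv) clearly implies (iv$'$).  So it suffices to prove
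\[\text{(ii$'$)} \Rightarrow \text{(iii) and (iv)}, \qquad \text{(iv$'$)} \Rightarrow \text{(ii$'$)}, \qquad \text{(ii)} \Rightarrow \text{(i)} \Rightarrow \text{(v)} \Rightarrow \text{(ii$'$)}.\]

We use the following standard properties of flat forms \cite[Chs.~IX--X]{GIT}, \cite{GKS}.  They compute the real cohomology ring.  On each simplex they restrict to $L^\infty$ forms, which multiply pointwise almost everywhere.  An $L$-Lipschitz map induces a DGA homomorphism, which increases the $L^\infty$ norm of $j$-forms by a factor of at most $L^j$.  Finally, a sequence for which $\|\omega\|_\infty+\|d\omega\|_\infty$ is bounded has a subsequence which converges on every flat chain, and such limits commute with $d$ and $\wedge$ \cite[\S IX.17]{GIT}.

\subsubsection*{(ii\/$'$) $\Rightarrow$ (iii) and (iv)}
For (iii), apply Theorem \ref{homotopies} with $v$ constant and $p^{k-1}<L+1 \leq p^k$.

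For (iv), let $f_0,f_1:S^n \to Y$ be homotopic and $L$-Lipschitz, with $n \geq 1$; the case $n=0$ is trivial.  After precomposing with a fixed Lipschitz deformation of $S^n$, we may assume that both are constant on the hemisphere $D_-$.  Define the homotopy on $D_- \times I$ by a path of bounded length.  The resulting map on $\partial(D_+ \times I)$ is $C(L+1)$-Lipschitz and represents $[f_1]-[f_0]=0$.  Fill it using Proposition \ref{spheres}.

\subsubsection*{(iv\/$'$) $\Rightarrow$ (ii\/$'$)}
By Remark \ref{induct}, we may assume that $r|_Z$ is efficient, with representatives $g_k$, and we must verify $(*)$.  If there is an $n$-disc $e$, then $H_n(Y;\RR) \neq 0$, so $n-1<\dim Y$.  For $k \geq 1$, the map $qg_{k-1}|_{\partial e}$ is $O(p^k)$-Lipschitz and nullhomotopic in $Y$.  By (iv$'$), it has an $O(p^k)$-Lipschitz extension $e \to Y$.

Approximate this extension simplicially, on a subdivision of $e$ whose simplices have bounded shape and diameter a small multiple of $p^{-k}$.  We get an $O(p^k)$-Lipschitz map $(e,\partial e) \to (Y^{(n)},Y^{(n-1)})$.  Since simplicial approximation respects subcomplexes, its boundary is homotopic to $qg_{k-1}|_{\partial e}$ inside $Y^{(n-1)}$.  Composing with $s$ gives the map required by $(*)$.

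\subsubsection*{(ii) $\Rightarrow$ (i)}
This is the scaling limit argument of \cite{BM}, stated without minimal models.  Choose closed flat forms $\omega_a$ representing the classes $a \in H^*(Y;\RR)$, linearly in $a$.  Let $r_p$ be the maps in (ii).  For homogeneous $a$, the forms
\[\omega_a^{(p)}=p^{-\deg a}r_p^*\omega_a\]
are closed, uniformly bounded, and represent $a$.  Along a subsequence they converge, for every $a$, to a closed form $i(a)$ with the same periods.  For homogeneous $a$ and $b$ of positive degree, write $\omega_a \wedge \omega_b-\omega_{ab}=d\gamma$.  Then
\[\omega_a^{(p)} \wedge \omega_b^{(p)}-\omega_{ab}^{(p)}=d\bigl(p^{-\deg a-\deg b}r_p^*\gamma\bigr).\]
The form in parentheses has norm $O(1/p)$, so in the limit $i(a) \wedge i(b)=i(ab)$.

\subsubsection*{(i) $\Rightarrow$ (v)}
Let $i$ be the homomorphism in (i), and let $0 \neq a \in H^n(Y;\RR)$.  Then $i(a)$ has nonzero integral over some $n$-simplex $\sigma$.  Multiplicativity of $i$ amounts to finitely many equations between forms, and each holds almost everywhere on $\sigma$.  Evaluate at a point of $\sigma$ where they all hold and $i(a) \neq 0$.  This gives a homomorphism $\ph:H^*(Y;\RR) \to \Lambda^*\RR^n$ with $\langle a,[\ph] \rangle \neq 0$.

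\subsubsection*{(v) $\Rightarrow$ (ii\/$'$)}
Again it suffices to verify $(*)$.  The complex $E$ is formal and has the same real cohomology ring as $Y$, so it satisfies (v).  We use the following lemma, which is proved in the next section.

\begin{lem} \label{round}
  For every homomorphism $\ph:H^*(E;\RR) \to \Lambda^*\RR^n$ there is a Lipschitz map $F:\RR^n \to W$ such that, for all $L \in \mathbb N$, $F$ takes $\partial[0,L]^n$ into $Z$ and
  \[F_*[0,L]^n=L^n[\ph]+O(L^{n-1}) \qquad\text{in } H_n(W,Z;\RR)=H_n(E;\RR).\]
\end{lem}

Say that a sequence of classes in $\pi_n(W,Z)=H_n(W,Z)$, indexed by $k$, is \emph{cheap} if it is represented by $O(p^k)$-Lipschitz maps $(D^n,\partial D^n) \to (W,Z)$.  Cheap sequences form a group under boundary connected sum.  A sequence of size $O(p^{k(n-1)})$ is cheap.  Indeed, to represent $te$, precompose the inclusion of $e$ with the cone on a self-map of $S^{n-1}$ of degree $t$ and Lipschitz constant $O(|t|^{1/(n-1)})$.

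By (v), we can write $e=\sum t_i[\ph_i]$ for some real numbers $t_i$.  Apply Lemma \ref{round} to $\ph_i$ with $L=\lceil |t_i|^{1/n}p^k \rceil$, rescale $[0,L]^n$ to unit size, and reflect it if $t_i<0$.  This gives a cheap sequence of the form $p^{kn}t_i[\ph_i]+O(p^{k(n-1)})$.  The sum of these differs from $p^{kn}e$ by an integral class of size $O(p^{k(n-1)})$, so $p^{kn}e$ is cheap.  Since $r^k|_e$ represents the same class in $\pi_n(W,Z)$, its boundary is homotopic in $Z$ to that of the cheap representative.  This proves $(*)$, and with it Theorem \ref{tfae}. \qed

\section{Maps modeled on constant forms} \label{S:round}

It remains to prove Lemma \ref{round}.  We lift a map from $\RR^n$ up the Postnikov tower of $E$, choosing each lift by rounding a real cochain.

\subsection{Bounded forms}
For a simplicial set $X$, let $A^*(X)$ be Sullivan's algebra of real polynomial forms, and let $R:A^*(X) \to C^*(X;\RR)$ be integration over simplices.  The de Rham theorem has the following explicit form \cite[Ch.~2]{Dup}, \cite[\S3]{Get}.  There are natural linear operators $T:C^* \to A^*$ and $S:A^* \to A^{*-1}$ with
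\[dT=T\delta, \qquad RT=\id, \qquad dS+Sd=\id-TR, \qquad RS=0.\]
Consequently,
\begin{equation} \label{deRham}
  \text{if $d\omega=0$ and $R\omega=\delta b$, then $\eta=Tb+S\omega$ satisfies $d\eta=\omega$ and $R\eta=b$.}
\end{equation}

Let $K$ be a $\ZZ^n$-periodic triangulation of $\RR^n$ which subdivides the unit cubes.  Order its vertices to make it a simplicial set.  A form on $K$ is \emph{bounded} if its restrictions to simplices have bounded degree and bounded coefficients as polynomials in barycentric coordinates.  Bounded forms make up a sub-DGA $A_b \subset A^*(K)$.  It contains the constant forms, as well as all pullbacks along simplicial maps with finite image.  By naturality, the operators above act by a fixed linear formula on each simplex.  So if $\omega$ and $b$ in \eqref{deRham} are bounded, then so is $\eta$.

\subsection{The Postnikov tower}
Write $\pi_m=\pi_m(E)$, and let $P_n \to \dots \to P_1=*$ be the simplicial Postnikov tower of $E$, with $k$-invariants represented by cocycles $\kappa \in C^{m+1}(P_{m-1};\pi_m)$ \cite[\S25]{May}.  A simplicial map to $P_m$ is a pair $(f,c)$, where $f$ is a map to $P_{m-1}$ and $c$ is a $\pi_m$-valued $m$-cochain with $\delta c=f^*\kappa$.  In particular, $P_m$ carries a tautological cochain $c_m$.

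The real minimal model of $E$ is built along this tower by the Hirsch lemma \cite{GrMo}.  Its stages are
\[\M(m)=\M(m-1) \otimes \Lambda V_m, \qquad V_m=\Hom(\pi_m,\RR),\]
with quasi-isomorphisms $\mu:\M(m) \to A^*(P_m)$.  For $v \in V_m$, the form $\mu(dv)$ represents the class of $v \circ \kappa$.  So $R\mu(dv)=v \circ \kappa+\delta\epsilon_v$ for a cochain $\epsilon_v$ on $P_{m-1}$, which we take to be linear in $v$.  The form $\mu(v)$ may be any primitive of $\mu(dv)$ which represents the class $v$ on the fiber $K(\pi_m,m)$.  Using \eqref{deRham}, we choose it so that
\begin{equation} \label{model}
  R\mu(v)=v \circ c_m+\epsilon_v.
\end{equation}

Since $E$ is formal, there is a DGA homomorphism $\M(n) \to H^*(E;\RR)$ taking each cocycle to the class it represents.  Compose it with $\ph$, and view elements of $\Lambda^*\RR^n$ as constant forms.  This gives a DGA homomorphism $\psi:\M(n) \to A_b$.

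\subsection{Proof of Lemma \ref{round}}
We construct, by induction on $m \leq n$:
\begin{itemize}
\item a simplicial map $f:K \to P_m$ with finite image;
\item a DGA homomorphism $\Phi:\M(m) \to \Lambda(t,dt) \otimes A_b$ which restricts to $\psi$ at $t=0$ and to $f^*\mu$ at $t=1$.
\end{itemize}
The case $m=1$ is trivial.  We write $\int_0^t$ for integration in the variable $t$, so that $d\int_0^tx+\int_0^tdx=x-x|_{t=0}$.

Suppose that $f$ and $\Phi$ are given at stage $m-1$.  For $v \in V_m$, the bounded form
\[\zeta(v)=\psi(v)+\textstyle\int_0^1\Phi(dv)\]
satisfies $d\zeta(v)=f^*\mu(dv)$.  Define a bounded cochain $\bar c \in C^m(K;\pi_m \otimes \RR)$ by
\[v \circ \bar c=R\zeta(v)-f^*\epsilon_v.\]
Then $\delta\bar c=f^*\kappa$ over $\RR$.  Since $K$ is contractible, there is a $\pi_m$-valued cochain $c'$ with $\delta c'=f^*\kappa$, and $\bar c-c'=\delta b$ for some $b \in C^{m-1}(K;\pi_m \otimes \RR)$.  Round $b$ to a $\pi_m$-valued cochain $b'$ such that $b'-b$ is bounded, and set $c=c'+\delta b'$.  Then
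\[\delta c=f^*\kappa, \qquad\text{and}\qquad c-\bar c=\delta(b'-b) \text{ over } \RR.\]
In particular $c$ is bounded in $\pi_m \otimes \RR$, so it takes finitely many values in $\pi_m$.  Therefore $\tilde f=(f,c):K \to P_m$ has finite image.

The form $\tilde f^*\mu(v)-\zeta(v)$ is closed and bounded.  By \eqref{model}, its image under $R$ is $\delta(v \circ (b'-b))$.  By \eqref{deRham}, it has a bounded primitive $\eta(v)$, linear in $v$.  Set
\[\Phi(v)=\psi(v)+{\textstyle\int_0^t}\Phi(dv)+d(t\,\eta(v)).\]
Then $d\Phi(v)=\Phi(dv)$, and $\Phi(v)$ restricts to $\psi(v)$ at $t=0$ and to $\tilde f^*\mu(v)$ at $t=1$.  This completes the induction.

Let $P' \subset P_n$ be the image of the final map $f$.  It is a finite simplicial set of dimension at most $n$.  The map $W \to |P_n|$ is $n$-connected, so the inclusion of $|P'|$ lifts up to homotopy to a map $\ell:|P'| \to W$.  Since $(W,Z)$ is $(n-1)$-connected, we may assume that $\ell$ takes the $(n-1)$-skeleton into $Z$.  We may also assume that $\ell$ is Lipschitz on each simplex.  Then $F=\ell f$ takes $\partial[0,L]^n$ into $Z$.  It is Lipschitz, because it has only finitely many different restrictions to simplices.

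Finally, let $a \in H^n(E;\RR)=H^n(W,Z;\RR)$, and let $x \in \M(n)$ be a cocycle representing it.  The cochain $z(\sigma)=\langle a,\ell_*\sigma \rangle$ is cohomologous to $R\mu(x)$ on the finite simplicial set $P'$.  On $K$, we have
\[f^*\mu(x)-\ph(a)=d\textstyle\int_0^1\Phi(x).\]
Hence $f^*z-R\ph(a)$ is the coboundary of a bounded cochain.  Since $\partial[0,L]^n$ has $O(L^{n-1})$ simplices, evaluating on $[0,L]^n$ gives
\[\langle a,F_*[0,L]^n \rangle=L^n\langle a,[\ph] \rangle+O(L^{n-1}),\]
as required. \qed

\end{document}
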